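\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Berry--Esseen Bounds for the Parsimony Length of a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steel, Goldstein and Waterman \cite{SGW} proved that the parsimony length of a large binary tree is asymptotically normal when its leaves are colored independently and in a nondegenerate way. We determine the rate of convergence and remove the nondegeneracy condition. On any tree of bounded degree, the Kolmogorov distance to the normal has exact order $1/\sigma$, where $\sigma^2\ge1$ is the variance. The same holds under all group based Markov models, and for every minimization problem on the tree with independent, bounded, integer costs. An application to the shuffling null model, in which the color counts are fixed, gives asymptotic normality on every binary tree with $n$ leaves, at the optimal rate $n^{-1/2}$, when each color is carried by a positive fraction of the leaves.
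\end{abstract}

\section{Introduction}

The parsimony length of a tree with colored leaves is the least number of bichromatic edges that can be achieved by coloring the remaining vertices. Efficient algorithms for it were given in \cite{Fitch}, \cite{Hartigan} and \cite{Sankoff}, and it has since become a basic statistic of phylogenetics, see the text \cite{SempleSteel}. It is used to test whether a character is associated with a given phylogeny \cite{MS91}, and to detect restricted gene flow between populations \cite{SM89}. In such tests the observed length is compared with its distribution under a null model. Two standard null models color the leaves independently, or shuffle the observed colors among the leaves.

These distributions are known explicitly only in special cases. For two independent, equally likely colors the law is the same on all binary trees of a given size \cite{Steel93}. For a fixed two-coloring and a uniformly random binary tree it was found in \cite{Carter}, and shown to be asymptotically normal in \cite{MoonSteel}. For a fixed tree of arbitrary shape, which is the case that arises in testing, the closest earlier result is the central limit theorem of \cite{SGW}. It covers binary trees with independent leaves whose distributions stay away from degeneracy. To our knowledge three questions have remained open. What is the rate of convergence? What happens when the variance is of smaller order than the size of the tree? Is the length asymptotically normal under shuffling?

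We measure the quality of approximation by the Kolmogorov distance, and at one point use the Wasserstein distance,
\[
d_K(X,Y)=\sup_{z}|P(X\le z)-P(Y\le z)|,\qquad d(X,Y)=\sup_{h\in \mathrm{Lip}_1}|\E h(X)-\E h(Y)|.
\]
We write $Z$ for a standard normal variable, $\bar X=X-\E X$, and $[r]=\{1,\ldots,r\}$.

The first two questions are best treated for a general minimization problem. Let $T$ be a finite tree with vertex set $V$ and degrees at most $\Delta$. Give each vertex $v$ a cost table $h_v:[r]\to\{0,\ldots,B\}$ and each edge $e$ a cost table $J_e:[r]^2\to\{0,\ldots,B\}$. The tables are random and independent, with arbitrary distributions. Set
\begin{equation}\label{eq:L}
L=\min_{x\in[r]^V}\Big(\sum_{v\in V}h_v(x_v)+\sum_{e=\{u,v\}}J_e(x_u,x_v)\Big).
\end{equation}

\begin{example}\label{ex:indep}
Let the leaves have independent colors $\xi_v\in[r]$. Take $h_v(x)=\one(x\ne\xi_v)$ at leaves, $h_v=0$ elsewhere, and $J_e(x,y)=\one(x\ne y)$. Resetting the state of a leaf to its color never increases the cost, so $L$ is the parsimony length. Weighted parsimony with integer costs at most $B$ is obtained in the same way, with $h_v(x)=B\one(x\ne\xi_v)$.
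\end{example}

\begin{example}\label{ex:group}
In a group based Markov model, such as those of Jukes--Cantor and Kimura, the colors form a finite abelian group. The edges carry independent increments $\xi_e$, and the color $z_v$ of $v$ is that of the root plus the sum of the increments on the path to $v$. The leaf colors are now dependent. However, the substitution $x_v=z_v+y_v$ puts their parsimony length in the form \eqref{eq:L}, with cost $\one(y_v\ne0)$ at a leaf and $\one(y_v+\xi_e\ne y_u)$ on the edge $e$ from $u$ to its child $v$.
\end{example}

Theorem \ref{thm:main} below shows that, with $\sigma^2=\Var(L)$,
\[
d_K(\bar L/\sigma,Z)\le C/\sigma
\]
for a constant depending only on $r,B$ and $\Delta$, and that this order is attained whenever $\sigma\ge1$. In particular, $L$ is asymptotically normal if and only if its variance diverges. Theorem \ref{thm:shuffle} answers the third question when no color is rare, again with the optimal rate.

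As in \cite{SGW}, we begin by cutting the tree. Removing an edge writes $L$ as the sum of two independent terms and a bounded correction. Boundedness alone does not lead to the optimal rate. Repeated halving of a tree of size $n$ produces about $\log n$ scales, and bounded corrections could contribute order $n$ to the third central moment at each of them. Nor can we assume that correlations decay, since the tables may transmit information along a long path without loss.

Instead we use the fact that a subtree with few boundary edges interacts with the rest of the tree only through a variable with boundedly many values, which we call its type. Such a variable cannot approximate a nearly normal sum well, so a fixed fraction of the information about the fluctuations is lost at every scale. This makes the corrections summable.

The principle that finitely valued messages on a tree lose information is due to \cite{JKLM}, where it is used to study belief propagation with bounded memory. Types are familiar in algorithms under the name finite integer index \cite{BF}, and our decomposition is a variant of the top trees of \cite{AHLT}. Central limit theorems in which the tree itself is the source of randomness, such as \cite{RSW}, address a different question.

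In Section \ref{sec:types} we develop the decomposition and prove the bound for \eqref{eq:L}. Shuffled characters are treated in Section \ref{sec:shuffle}.

\section{Pieces and types}\label{sec:types}

In this section $c$ and $C$ denote positive constants that may change from line to line. They depend only on $r$, $B\ge1$, $\Delta\ge2$ and, once it has been introduced, the constant $K$ in \eqref{eq:admissible}.

We may suppose that the edge tables are not random. Indeed, give every vertex the state space $[r]^2$, and let the original vertices act through the first coordinate of their state. Subdivide each edge $e=\{u,v\}$ by a new vertex with table $J_e$. Let the two new edges charge $B$ when the first, respectively the second, coordinate at the new vertex disagrees with the state of $u$, respectively $v$. Correcting the state of a new vertex that disagrees saves at least $B$ and costs at most $B$, so $L$ is unchanged.

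For $R\subseteq V$ let $L_R$ be the minimum \eqref{eq:L} for the subgraph induced by $R$. If $R$ is partitioned into sets $R_i$, and $j$ edges join different parts, then
\begin{equation}\label{eq:defect}
0\le L_R-\sum_i L_{R_i}\le jB.
\end{equation}
A \emph{piece} is a connected subset of $V$ that is either a single vertex or is joined to its complement by at most two edges. If $R$ is partitioned into $k$ pieces, then by \eqref{eq:defect} changing the tables in one of them changes $D=L_R-\sum_iL_{R_i}$ by at most $\Delta B$. The bounded differences inequality \cite{McD} therefore gives
\begin{equation}\label{eq:bd}
\|\bar D\|_4\le C\sqrt k.
\end{equation}

For a piece $R$, let $\partial R$ be the set of its vertices that have a neighbor outside $R$, so that $|\partial R|\le2$. The \emph{type} of $R$ is the function
\[
\tau_R(y)=\min\{\text{cost of $x$ in $R$}: x=y\text{ on }\partial R\}-L_R,\qquad y\in[r]^{\partial R}.
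\]
Its values are integers between $0$ and $2(\Delta+1)B$. Hence the random variable $\tau_R$ takes at most
\[
M=(2(\Delta+1)B+1)^{r^2}
\]
values. Suppose a piece $R$ is partitioned into pieces $R_i$. Minimizing first over the states off $\bigcup_i\partial R_i$ shows that
\begin{equation}\label{eq:glue}
\tau_R\ \text{ and }\ L_R-\sum_iL_{R_i}\ \text{ are functions of the types }\tau_{R_i}.
\end{equation}

Given a partition of $V$ into pieces, which we call \emph{atoms}, a \emph{block} is a piece that is a union of atoms. The size $|R|$ of a block is the number of its atoms.

\begin{lemma}\label{lem:cut}
(a) Let $\mathcal C$ be a family of connected subsets of $V$ in which at most $k\ge1$ members are pairwise disjoint. Then $V$ can be partitioned into at most $2(\Delta+1)k$ pieces so that no part with more than one vertex contains a member of $\mathcal C$.

(b) Every block $R$ with $|R|\ge2$ can be partitioned into at most $2\Delta+2$ blocks of size at most $|R|/2$.
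\end{lemma}

\noindent{\em Proof:} For (a), root $T$ and choose a member of $\mathcal C$ whose highest vertex is farthest from the root. Every member that meets it contains this vertex. Discard all such members and repeat. The chosen members are disjoint, so we obtain a set $S$ of at most $k$ vertices that meets every member. If $\mathcal C$ is empty let $S$ be any single vertex.

Add to $S$ the branch points of the smallest subtree containing it, obtaining $S'$ with $|S'|\le2k$. A component of $V\setminus S'$ with three edges to $S'$ would contain such a branch point. So these components are pieces, and there are at most $\Delta|S'|$ of them. Together with the single vertices of $S'$ they form the required partition.

For (b), contract the atoms of $R$ to obtain a tree with degrees at most $\Delta$. Let $o$ be a centroid, so that all components of $R\setminus\{o\}$ have size at most $|R|/2$. Let $a$ and $b$ be the atoms at which the boundary edges of $R$ leave, using $o$ in place of any that is missing. Let $o'$ be the median of $a,b$ and $o$. Take as parts $o$, $o'$ and the components of $R\setminus\{o,o'\}$.

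The paths from $o'$ to $a$, $b$ and $o$ are edge disjoint. Hence a component adjacent to two distinct atoms $o$ and $o'$ carries no boundary edge of $R$, and any other component carries at most one. Thus all the parts are pieces. \hfill$\Box$

\medskip
Our first probabilistic step shows that a small variance forces a small fourth moment. The proof adapts the inequalities of L\'evy and Hoffmann-J{\o}rgensen \cite{HJ} to a tree. We use Reimer's theorem \cite{Reimer}: on a finite product probability space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities.

\begin{lemma}\label{lem:fourth}
For every connected $R\subseteq V$ we have $\|\bar L_R\|_4\le C(\|\bar L_R\|_2+B)$.
\end{lemma}

\noindent{\em Proof:} Regarding $R$ as a tree in its own right, we may take $R=V$, and we may assume $\sigma=\|\bar L\|_2>0$. Take an independent copy of the tables, and for $Q\subseteq V$ let $\Lambda_Q=L_Q-L_Q'$ be the difference between the two minima.

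Root $T$, let $T_v$ consist of $v$ and its descendants, and order the vertices so that each comes after its descendants. Put $x=B+4\sigma$, and let $E_v$ be the event that $v$ is the first vertex with $|\Lambda_{T_v}|>x$. Exchanging the two copies on $T_v$ preserves the measure and the event $E_v$. It reverses the sign of $\Lambda_{T_v}$ and fixes $\Lambda_{V\setminus T_v}$. On $E_v$, at least one of $\pm\Lambda_{T_v}+\Lambda_{V\setminus T_v}$ exceeds $x$ in absolute value. By \eqref{eq:defect} it follows that $P(E_v)\le2P(E_v,|\Lambda_V|>x-B)$. Summing over $v$ and applying Chebyshev's inequality,
\[
P\big(\max_v|\Lambda_{T_v}|>x\big)\le 2P(|\Lambda_V|>4\sigma)\le 1/4.
\]

Call a piece $Q$ bad if $|\Lambda_Q|>3x+2B$. A single vertex is never bad. Any other piece is some $T_v$ with at most two sets $T_w$ removed. By \eqref{eq:defect}, a bad piece therefore exists with probability at most $1/4$. By Reimer's theorem and induction, $j$ disjoint bad pieces exist with probability at most $4^{-j}$.

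When they do not exist, Lemma \ref{lem:cut}(a) partitions $V$ into at most $2(\Delta+1)j$ pieces, none of them bad. Then \eqref{eq:defect} gives $|\Lambda_V|\le Cj(\sigma+B)$. Hence $\|\Lambda_V\|_4\le C(\sigma+B)$, and $\|\bar L\|_4\le\|\Lambda_V\|_4$ by Jensen's inequality. \hfill$\Box$

\medskip
Now fix a partition of $V$ into $m$ atoms. Applying Lemma \ref{lem:cut}(b) repeatedly, starting from $V$, yields a nested family $\HH$ of blocks whose minimal members are the atoms. We call the parts into which $R$ is split its children. For $R\in\HH$ of size $s$ and $1\le k\le s$, let $\HH(R,k)$ be the partition of $R$ into the maximal members of $\HH$ of size at most $k$.

A child has at most half the size of its parent, so the members of $\HH$ with size in $(k,2k]$ are disjoint. Summing over dyadic ranges of sizes, with $C_0=4\Delta+4$ and $0<\eta<1$, we obtain
\begin{equation}\label{eq:count}
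\#\HH(R,k)\le \frac{C_0s}{k},\qquad \sum_{Q\in\HH,\ Q\subseteq R,\ |Q|>k}|Q|^{1-\eta}\le C_\eta\, sk^{-\eta}.
\end{equation}
The second bound also holds for $k=1/2$. By the first bound and concavity,
\begin{equation}\label{eq:concave}
\sum_{Q\in\HH(R,k)}|Q|^{1-\eta}\le (C_0s/k)^\eta s^{1-\eta}.
\end{equation}

For use in Section \ref{sec:shuffle} we allow an additive term. In the next three lemmas
\begin{equation}\label{eq:admissible}
X_R=\alpha L_R+\sum_{v\in R}g_v(h_v),\quad\text{where $|\alpha|\le1$ and $\|\bar X_A\|_4\le K$ for every atom $A$,}
\end{equation}
and the $g_v$ are real functions. Writing $X_R$ as a sum over atoms plus a correction, \eqref{eq:bd} gives, for every block,
\begin{equation}\label{eq:moment}
\|\bar X_R\|_4\le C|R|^{1/2}.
\end{equation}
The following lemma, on which the rest depends, says that the type of a block explains only a polynomially small part of this fluctuation.

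\begin{lemma}\label{lem:loss}
There is $\gamma\in(0,1/4]$, depending only on $r,B,\Delta$, such that $U_R=\E[\bar X_R|\tau_R]$ satisfies $\E U_R^2\le C|R|^{1-\gamma}$ for all $R\in\HH$.
\end{lemma}

\noindent{\em Proof:} Let $\delta=1/(16M^2)$. Let $Y$ be a sum of independent mean zero variables $Y_i$, put $p=\sum_i\E Y_i^2$ and $q=\sum_i\E Y_i^4$, and let $\tau$ take at most $M$ values. We first claim that
\begin{equation}\label{eq:quantize}
q\le\delta p^2\quad\text{implies}\quad \E\big(\E[Y|\tau]\big)^2\le(1-\delta)p.
\end{equation}
We may take $p=1$. The Wasserstein bound for independent sums obtained from the zero bias coupling \cite{Goldstein} gives
\[
d(Y,Z)\le\sum_i\E|Y_i|^3\le\sqrt q\le \frac1{4M}.
\]
Let $f(y)$ be the distance from $y$ to the set of values of $\E[Y|\tau]$. Then $f\in\mathrm{Lip}_1$ and $P(f(Z)\le x)\le Mx$, so $\E f(Z)\ge1/(2M)$. Hence $\E|Y-\E[Y|\tau]|\ge\E f(Y)\ge 1/(4M)$. Squaring proves \eqref{eq:quantize}.

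Now fix $\ell\ge2$ with $16\ell^{-1/2}\le\delta/4$, and then $\gamma\in(0,1/4]$ with $(C_0\ell)^\gamma\le1+\delta/2$. We show by induction on $s=|R|$ that, for a large constant $A$,
\begin{equation}\label{eq:induct}
\E U_R^2\le As^{1-\gamma}\quad\text{and}\quad \E U_R^4\le16A^2s^{2-2\gamma}.
\end{equation}
For $s<\ell$ this follows from \eqref{eq:moment}. For $s\ge\ell$ let $R_i$ be the members of $\HH(R,s/\ell)$, and take $Y_i=U_{R_i}$. By independence, \eqref{eq:defect}, \eqref{eq:glue} and \eqref{eq:count},
\begin{equation}\label{eq:Uerror}
\big|U_R-\E[Y|\tau_R]\big|\le C_0\ell B.
\end{equation}
Put $p_0=A(1+\delta/2)s^{1-\gamma}$. The induction hypothesis and \eqref{eq:concave} give $p\le p_0$, and also
\[
q\le16A^2(s/\ell)^{1-2\gamma}s\le16\ell^{-1/2}p_0^2\le\delta p_0^2/4 .
\]
If $p\ge p_0/2$ then \eqref{eq:quantize} applies. Otherwise the second moment of $\E[Y|\tau_R]$ is at most $p_0/2$. In both cases
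\[
\E\big(\E[Y|\tau_R]\big)^2\le(1-\delta)p_0\le(1-\delta/2)As^{1-\gamma}.
\]
Moreover
\[
\E\big(\E[Y|\tau_R]\big)^4\le q+3p^2\le 4p_0^2\le 9A^2s^{2-2\gamma}.
\]
Both bounds are smaller than those in \eqref{eq:induct} by a fixed factor. As $As^{1-\gamma}\ge A$, the error \eqref{eq:Uerror} is absorbed once $A$ is large. \hfill$\Box$

\medskip
For $R\in\HH$ with $|R|\ge2$, let $S$ be the sum of $\bar X_Q$ over the children $Q$ of $R$, and let $b$ be the centered version of $L_R-\sum_QL_Q$. Then
\begin{equation}\label{eq:Sb}
\bar X_R=S+\alpha b,\qquad |b|\le C,\qquad \E b=0,\qquad \|S\|_4\le C|R|^{1/2}.
\end{equation}
Put $\eta=3\gamma/8$ and $e(x)=e^{ix}-1-ix$. The next lemma improves the trivial estimates on the dependence between $b$ and $S$ by a power of the size.

\begin{lemma}\label{lem:decor}
With $s=|R|$, for all real $t$,
\[
|\E[bS]|\le Cs^{1/2-\eta}\quad\text{and}\quad|\E[b\,e(tS)]|\le Ct^2s^{1-\eta}.
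\]
\end{lemma}

\noindent{\em Proof:} Let $R_i$ be the members of $\HH(R,s^{3/4})$, of which there are at most $C_0s^{1/4}$. They refine the children of $R$. Let $\mathcal F$ be generated by their types. By \eqref{eq:glue}, $b$ is $\mathcal F$-measurable.

Put $Y_i=\bar X_{R_i}-U_{R_i}$ and $Y=\sum_iY_i$, so that $\E[Y|\mathcal F]=0$. By \eqref{eq:defect}, $S-Y$ differs from $\sum_iU_{R_i}$ by at most $Cs^{1/4}$. Lemma \ref{lem:loss} and \eqref{eq:concave} now give
\[
\|S-Y\|_2\le Cs^{1/2-3\gamma/8}+Cs^{1/4}\le Cs^{1/2-\eta}.
\]
As $\E[bY]=0$, the first claim follows.

Since $|e'(x)|\le|x|$, we also have
\[
\E|e(tS)-e(tY)|\le t^2\,\E\big[|S-Y|(|S|+|Y|)\big]\le Ct^2s^{1-\eta}.
\]
Finally, $\E[b\,e(tY)]=\E[b\prod_i\psi_i]$, where the variables $\psi_i=\E[e^{itY_i}|\tau_{R_i}]$ are independent and of modulus at most one. Hence, using \eqref{eq:moment},
\[
\Var\Big(\prod_i\psi_i\Big)\le\sum_i\E|\psi_i-1|^2\le\frac{t^4}{4}\sum_i\E Y_i^4\le Ct^4\sum_i|R_i|^2\le Ct^4s^{7/4}.
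\]
As $b$ is bounded and centered, $|\E[b\,e(tY)]|\le Ct^2s^{7/8}$. This suffices because $\eta<1/8$. \hfill$\Box$

\medskip
For $R\in\HH$ write $\sigma_R^2=\E\bar X_R^2$, $\kappa_R=\E\bar X_R^3$, and
\[
\phi_R(t)=\E e^{it\bar X_R},\qquad\omega_R(t)=\exp\big(-\sigma_R^2t^2/2-i\kappa_Rt^3/6\big).
\]

\begin{lemma}\label{lem:expand}
We have $|\kappa_V|\le Cm$. With $\zeta=\eta/8$,
\[
|\phi_V(t)-\omega_V(t)|\le C|t|^3m^{1-\zeta}\quad\text{for }|t|\le m^{-1/4}.
\]
\end{lemma}

\noindent{\em Proof:} Let $R\in\HH$ have size $s\ge2$, and let $Q$ range over its children. Letting $t\to0$ in Lemma \ref{lem:decor} gives $|\E[bS^2]|\le Cs^{1-\eta}$. By \eqref{eq:Sb},
\[
d_R:=\sigma_R^2-\sum_Q\sigma_Q^2=2\alpha\E[bS]+\alpha^2\E b^2=O(s^{1/2-\eta}),\qquad \kappa_R-\sum_Q\kappa_Q=O(s^{1-\eta}).
\]
Summing the second estimate by \eqref{eq:count}, we get $|\kappa_R|\le C|R|$ for all $R\in\HH$.

Let $|t|\le m^{-1/4}$. Then $d_Rt^2$ is bounded, and $\omega_R=\lambda_R\prod_Q\omega_Q$ with
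\[
\lambda_R=1-d_Rt^2/2+O(|t|^3s^{1-\eta}),\qquad|\lambda_R|\le\exp(Ct^2s^{1/2}).
\]
On the other hand, expanding $e^{it\alpha b}$ to second order,
\[
\phi_R=\E e^{itS}+it\alpha\E[be^{itS}]-\tfrac12t^2\alpha^2\E[b^2e^{itS}]+O(|t|^3).
\]
Here $\E[be^{itS}]=it\E[bS]+O(t^2s^{1-\eta})$ by Lemma \ref{lem:decor}, and $\E[b^2e^{itS}]=\E b^2+O(|t|s^{1/2})$. Thus
\[
\phi_R=\E e^{itS}-d_Rt^2/2+O(|t|^3s^{1-\eta}).
\]
Since $\E e^{itS}=\prod_Q\phi_Q=1+O(|t|s^{1/2})$, it follows that $\phi_R=\lambda_R\prod_Q\phi_Q+O(|t|^3s^{1-\eta})$. All $\phi_Q$ and $\omega_Q$ have modulus at most one, and therefore
\begin{equation}\label{eq:recursion}
|\phi_R-\omega_R|\le|\lambda_R|\sum_Q|\phi_Q-\omega_Q|+C|t|^3s^{1-\eta}.
\end{equation}

Sizes at least double along a chain of ancestors, so the product of the $|\lambda_R|$ along any chain is at most $\exp(Ct^2\sqrt m)\le C$. Iterate \eqref{eq:recursion} from $V$ down to the members of $\HH(V,k)$, with $k=m^{1/8}$. For these, Taylor's theorem, \eqref{eq:moment} and $|\kappa_Q|\le C|Q|$ give $|\phi_Q-\omega_Q|\le Ct^4|Q|^2$. By \eqref{eq:count},
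\[
|\phi_V-\omega_V|\le C|t|^3mk^{-\eta}+Ct^4mk\le C|t|^3m^{1-\zeta}.
\]
\hfill$\Box$

\medskip
We pass from characteristic functions to distribution functions by Esseen's inequality \cite[Section XVI.3]{Feller}: for any $W$ with finite mean and any $u_0>0$,
\begin{equation}\label{eq:esseen}
d_K(W,Z)\le\frac1\pi\int_{-u_0}^{u_0}\big|\E e^{iuW}-e^{-u^2/2}\big|\frac{du}{|u|}+\frac{4}{u_0}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ be given by \eqref{eq:L}, on a tree with degrees at most $\Delta$ and with independent tables taking values in $\{0,\ldots,B\}$. Suppose $\sigma^2=\Var(L)>0$. Then
\begin{equation}\label{eq:main}
\frac{3}{32\sigma+8}\le d_K\Big(\frac{L-\E L}{\sigma},Z\Big)\le\frac C\sigma,
\end{equation}
where $C$ depends only on $r$, $B$ and $\Delta$.
\end{theorem}

\noindent{\em Proof:} The lower bound is the usual one for integer valued variables, as in \cite{Englund}. By Chebyshev's inequality, one of the at most $4\sigma+1$ integers within $2\sigma$ of $\E L$ has probability at least $3/(4(4\sigma+1))$. The distance $d_K$ is at least half of this jump.

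For the upper bound we may assume that $\sigma$ exceeds any given constant. We first choose the atoms so that their number is comparable to the variance. Call a piece $R$ heavy if $\|\bar L_R\|_2>2B$. Then $V$ is heavy, and no single vertex is. Let $R_1,\ldots,R_j$ be a largest family of disjoint heavy pieces.

By \eqref{eq:defect}, the conditional expectation of $L$ given the tables in $R_i$ is the sum of $L_{R_i}$, a constant, and a variable with values in $[0,2B]$. So its standard deviation is at least $B$. After centering, these conditional expectations are orthogonal projections of $\bar L$ onto orthogonal subspaces, whence $\sigma^2\ge jB^2$.

Lemma \ref{lem:cut}(a) provides a partition into $m\le2(\Delta+1)j$ atoms, none of them heavy. By Lemma \ref{lem:fourth}, $X=L$ satisfies \eqref{eq:admissible} with $K$ depending only on $r,B,\Delta$. Together with \eqref{eq:moment} this gives
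\begin{equation}\label{eq:sigma.m}
cm\le\sigma^2\le Cm.
\end{equation}

Next we show that
\begin{equation}\label{eq:decay}
|\phi_V(t)|\le e^{-cmt^2}\quad\text{for }|t|\le c.
\end{equation}
For a constant $k\le m$, let $Q$ range over $\HH(V,k)$, and put $v_Q=\E\,\Var(L_Q|\tau_Q)=\sigma_Q^2-\E U_Q^2$. By \eqref{eq:bd}, \eqref{eq:count}, \eqref{eq:concave} and Lemma \ref{lem:loss},
\[
\Big(\sum_Q\sigma_Q^2\Big)^{1/2}\ge\sigma-C\sqrt{m/k},\qquad\sum_Q\E U_Q^2\le Cmk^{-\gamma}.
\]
In view of \eqref{eq:sigma.m} we can fix $k$ so that $\sum_Qv_Q\ge cm$.

Given their types, the $L_Q$ are independent, and by \eqref{eq:glue} their sum differs from $L$ by a constant. Hence
\[
|\phi_V(t)|\le\prod_Q\E\big|\E[e^{itL_Q}|\tau_Q]\big|.
\]
Let $L_Q'$ be a conditionally independent copy of $L_Q$ given $\tau_Q$. The square of the factor indexed by $Q$ is at most
\[
\E\cos\big(t(L_Q-L_Q')\big)\le1-t^2v_Q+Ck^2t^4.
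\]
There are at most $m$ factors, and \eqref{eq:decay} follows.

Now apply \eqref{eq:esseen} to $\bar L/\sigma$, with $u_0=c\sigma$ and the substitution $u=\sigma t$. For $|t|\le m^{-1/2}\log m$, Lemma \ref{lem:expand} gives
\[
|\phi_V(t)-e^{-\sigma^2t^2/2}|\le Cm|t|^3e^{-\sigma^2t^2/2}+C|t|^3m^{1-\zeta}.
\]
This range therefore contributes at most $Cm\sigma^{-3}+Cm^{-1/2-\zeta}\log^3m$. By \eqref{eq:decay}, the remaining range contributes at most $Ce^{-c\log^2m}\log m$. By \eqref{eq:sigma.m} each of these terms is at most $C/\sigma$. \hfill$\Box$

\begin{example}\label{ex:consequences}
By Examples \ref{ex:indep} and \ref{ex:group}, \eqref{eq:main} holds for the parsimony length on every tree of bounded degree. This is so for independent leaves with arbitrary distributions, and for group based models with arbitrary substitution probabilities on the edges. In either case, along any sequence of such trees with a fixed number of colors, the standardized length converges to the normal if and only if $\sigma\to\infty$.

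The theorem is not limited to parsimony. Keep the edges of $T$ independently, with arbitrary probabilities. Use the states $\{0,1\}$, let $h_v(x)=x$, and let $J_e(x,y)$ equal $2$ if $e$ is kept and $x=y=0$, and $0$ otherwise. Then $L$ is the size of a minimum vertex cover of the resulting forest, which is also its matching number.

Some restriction on the degrees is needed. On a star whose $n$ leaves have two independent, equally likely colors, the parsimony length is $\min(S,n-S)$ with $S$ binomial. Its variance has order $n$, but its limit is not normal.
\end{example}

\section{Shuffled characters}\label{sec:shuffle}

In the shuffling model of \cite{SM89} and \cite{MS91}, the tree and the number $n_j$ of leaves of each color $j\in[r]$ are fixed, and all colorings with these counts are equally likely. We take $T$ to be a rooted binary tree with $n$ leaves. An unrooted binary tree may be rooted by subdividing an edge, which does not affect its parsimony length. We assume that $r\ge2$ and that, for some $\varepsilon>0$,
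\begin{equation}\label{eq:eps}
n_j\ge\varepsilon n\quad\text{for all }j\in[r].
\end{equation}
Constants in this section depend only on $r$ and $\varepsilon$.

Color the leaves independently, using color $j$ with probability $n_j/n$. Let $L$ be the parsimony length, let $N=(N_2,\ldots,N_r)$ count the leaves of colors $2,\ldots,r$, and put $\nu=\E N=(n_2,\ldots,n_r)$. The shuffling model is the conditional law given $N=\nu$. Following Bartlett \cite{Bartlett}, we reach it through the joint characteristic function
\[
\phi(\theta,\beta)=\E\exp\big(i\theta\bar L+i\langle\beta,\bar N\rangle\big),\qquad\theta\in\mathbb R,\quad\beta\in\mathbb R^{r-1}.
\]
Lemma \ref{lem:expand} describes $\phi$ near the origin, so it remains to bound it elsewhere.

For this we use Fitch's algorithm \cite{Fitch}, \cite{Hartigan}. Assign to each leaf the set consisting of its color. Assign to each other vertex the intersection of the sets of its two children if this is nonempty, and their union otherwise. Then $L$ is the number of vertices at which a union is taken. Below, $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$, and a fringe subtree consists of a vertex and all its descendants.

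\begin{lemma}\label{lem:gadget}
If $n\ge C$ and $|\theta|\le\pi/768$, then for all $\beta$,
\[
|\phi(\theta,\beta)|\le\exp\Big(-cn\Big(\theta^2+\sum_{j=2}^r\|\beta_j\|^2\Big)\Big).
\]
\end{lemma}

\noindent{\em Proof:} Let $w_0,\ldots,w_7$ be vertices, each a child of the next, and for $1\le i\le7$ let $A_i$ be the fringe subtree at the other child of $w_i$. If each $A_i$ has at most $256$ leaves, we call the connected set formed by $w_1,\ldots,w_7$ and $A_1,\ldots,A_7$ a gadget.

Let $k$ be the largest number of disjoint gadgets. We claim that $k\ge cn$. Every fringe subtree with at least $128$ leaves contains a gadget, because a minimal such subtree has at most $254$ leaves and height at least $7$. Apply Lemma \ref{lem:cut}(a) to the family consisting of the gadgets and the one-point set formed by the root. We obtain at most $8(k+1)$ pieces.

A part with more than one vertex does not contain the root. So it is either a fringe subtree, or a path with a fringe subtree hanging from each of its vertices. As it contains no gadget, these subtrees have at most $127$ leaves and the path has at most $6$ vertices. Hence $n\le 8(k+1)\cdot762$, which proves the claim.

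Fix $k$ disjoint gadgets, and consider the following $r+1$ colorings of the leaves of a gadget.
\begin{enumerate}
\item[(i)] All leaves have color $1$.
\item[(ii)] For some $j\in\{2,\ldots,r\}$, one specified leaf of $A_3$ has color $j$, and all others have color $1$.
\item[(iii)] The $g$ leaves of $A_3\cup A_4\cup A_5$ have color $2$, and all others have color $1$. Here $3\le g\le768$.
\end{enumerate}
In every case the set at $w_1$ contains $1$, and whether a union is taken there depends only on the set at $w_0$. The set at $w_2$ is then $\{1\}$. In case (i) no further union is taken in the gadget. In case (ii) there is exactly one, at the parent of the specified leaf. In case (iii) there are exactly two, at $w_3$ and $w_6$. In all cases the set at $w_7$ is $\{1\}$, so the choice among these colorings has no effect on the algorithm outside the gadget.

Call a gadget active if it has one of these colorings. Gadgets are active independently, each with probability at least $c$. Condition on the set of active gadgets and on all colors outside them. Then $\theta L+\langle\beta,N\rangle$ is a constant plus a sum of independent terms, one for each active gadget. Each term takes the values
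\[
0,\qquad\theta+\beta_j\quad(2\le j\le r),\qquad2\theta+g\beta_2,
\]
each with probability at least $\varepsilon^{1792}$. Its expected complex exponential thus has modulus at most
\[
1-c\Big(\sum_j\|\theta+\beta_j\|^2+\|2\theta+g\beta_2\|^2\Big).
\]
Now $(g-2)\theta=g(\theta+\beta_2)-(2\theta+g\beta_2)$, and $\|(g-2)\theta\|\ge|\theta|$ in the stated range. Also $\|\beta_j\|\le\|\theta+\beta_j\|+|\theta|$. So the modulus is at most $1-c(\theta^2+\sum_j\|\beta_j\|^2)$. Taking the product over the active gadgets, and then the expectation, completes the proof. \hfill$\Box$

\begin{theorem}\label{thm:shuffle}
Let $L^{\mathrm{sh}}$ be the parsimony length of a uniformly shuffled coloring of any binary tree with $n$ leaves, with color counts satisfying \eqref{eq:eps}. Let $\mu$ and $\sigma^2$ be its mean and variance. There are $c,C>0$, depending only on $r$ and $\varepsilon$, such that for $n\ge C$ we have $cn\le\sigma^2\le Cn$ and
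\[
\frac c{\sqrt n}\le d_K\Big(\frac{L^{\mathrm{sh}}-\mu}{\sigma},Z\Big)\le\frac C{\sqrt n}.
\]
\end{theorem}

\noindent{\em Proof:} Take the $m=2n-1$ vertices as atoms. For a unit vector $(\theta,\beta)$, the variable $\theta L+\langle\beta,N\rangle$ has the form \eqref{eq:admissible} with $K=2$. By \eqref{eq:moment}, and by expanding the bound of Lemma \ref{lem:gadget} at the origin, the covariance matrix of $(L,N)$ has all its eigenvalues in $[cn,Cn]$.

Let $\Gamma$ be the covariance matrix of $N$, and put
\[
a=\Gamma^{-1}\Cov(N,L),\qquad F=\bar L-\langle a,\bar N\rangle,\qquad v^2=\E F^2.
\]
Then $|a|\le C$ and $cn\le v^2\le Cn$. The variable $F$ is uncorrelated with $N$, and $F=\bar L$ on the event $N=\nu$. The characteristic function of $(F,\bar N)$ is $\chi(\theta,\beta)=\phi(\theta,\beta-\theta a)$. By Fourier inversion,
\begin{equation}\label{eq:inversion}
\E\big[e^{i\theta\bar L}\one(N=\nu)\big]=(2\pi)^{1-r}\int_{[-\pi,\pi]^{r-1}}\chi(\theta,\beta)\,d\beta .
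\end{equation}

By Lemma \ref{lem:expand}, the cubic form $\kappa(\theta,\beta)=\E(\theta F+\langle\beta,\bar N\rangle)^3$ has coefficients $O(n)$. By the same lemma, on the ball $|(\theta,\beta)|\le n^{-1/2}\log n$,
\begin{equation}\label{eq:chi}
\chi(\theta,\beta)=e^{-v^2\theta^2/2-\langle\beta,\Gamma\beta\rangle/2}\big(1-i\kappa(\theta,\beta)/6\big)+O(n^{-1/2-\zeta/2}).
\end{equation}
For $|\theta|\le c$ and $\beta\in[-\pi,\pi]^{r-1}$, Lemma \ref{lem:gadget} gives $|\chi(\theta,\beta)|\le e^{-cn(\theta^2+|\beta|^2)}$. So outside the ball, both $\chi$ and the main term of \eqref{eq:chi} are smaller than any power of $1/n$.

Substitute \eqref{eq:chi} into \eqref{eq:inversion}, and extend the integral of the main term to $\mathbb R^{r-1}$. The terms of $\kappa$ that are odd in $\beta$ integrate to zero. The integral $I$ of $e^{-\langle\beta,\Gamma\beta\rangle/2}$ has order $n^{-(r-1)/2}$, and the $\beta$-section of the ball has volume $O(I\log^{r-1}n)$. Hence, uniformly in $|\theta|\le c$,
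\[
\frac{(2\pi)^{r-1}}{I}\,\E\big[e^{i\theta\bar L}\one(N=\nu)\big]=e^{-v^2\theta^2/2}\big(1-i(k_1\theta+k_3\theta^3)\big)+O(n^{-1/2-\zeta/3}),
\]
where $k_1=O(1)$ and $k_3=O(n)$ are real.

The case $\theta=0$ shows that $P(N=\nu)\ge cn^{-(r-1)/2}$. Dividing by that case, we find that $W=(L^{\mathrm{sh}}-\E L)/v$ satisfies
\begin{equation}\label{eq:Wexpansion}
\E e^{iuW}=e^{-u^2/2}\big(1-i(a_1u+a_3u^3)\big)+\rho(u),
\end{equation}
where $|a_1|+|a_3|\le Cn^{-1/2}$, $\rho(0)=0$, and
\begin{equation}\label{eq:rho}
|\rho(u)|\le Cn^{-1/2-\zeta/3}\quad\text{for }|u|\le c\sqrt n.
\end{equation}

Changing one leaf color changes $L$ by at most one, so $P(|\bar L|>x)\le2e^{-2x^2/n}$ by \cite{McD}. With the lower bound on $P(N=\nu)$, this gives $\E|W|^k\le C_k\log^kn$ for each $k\ge1$. Therefore $|\rho^{(k)}|\le C_k\log^kn$ on $\mathbb R$.

Apply \eqref{eq:esseen} with $u_0=c\sqrt n$. Use $|\rho(u)|\le C|u|\log n$ for $|u|\le1/n$, and \eqref{eq:rho} elsewhere. We obtain
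\begin{equation}\label{eq:dKW}
d_K(W,Z)\le Cn^{-1/2}.
\end{equation}

It remains to pass to the exact mean and variance. Taylor's theorem and the equivalence of norms on polynomials of degree less than $k$ show that, for $j<k$ and $0<h\le1$,
\[
|\rho^{(j)}(0)|\le C_k\Big(h^{-j}\sup_{|u|\le h}|\rho(u)|+h^{k-j}\sup_u|\rho^{(k)}(u)|\Big).
\]
Take $h=n^{-\zeta/6}$, and fix $k$ with $(k-2)\zeta/6>1/2$. Then $\rho'(0)$ and $\rho''(0)$ are $O(n^{-1/2})$. By \eqref{eq:Wexpansion}, $\E W=O(n^{-1/2})$ and $\E W^2=1+O(n^{-1/2})$. That is,
\begin{equation}\label{eq:meanvar}
\mu=\E L+O(1)\quad\text{and}\quad\sigma^2=v^2+O(\sqrt n).
\end{equation}
Replacing $(\E L,v)$ by $(\mu,\sigma)$ therefore changes the Kolmogorov distance in \eqref{eq:dKW} by $O(n^{-1/2})$. The lower bound follows as in Theorem \ref{thm:main}, since $L^{\mathrm{sh}}$ is integer valued. \hfill$\Box$

\medskip
The limit theorem of \cite{MoonSteel} also fixes the color counts, but it concerns two colors and averages over all binary trees. Theorem \ref{thm:shuffle} holds for each tree separately and for any fixed number of colors. By \eqref{eq:meanvar}, shuffling and independent coloring have the same mean up to a bounded term. Their variances may differ at the leading order, since shuffling removes the part $\langle a,\Gamma a\rangle$ of the variance that is explained linearly by the counts.

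\begin{remark}
The constants in both theorems depend on the number $M$ of types, through the exponent $\gamma$ of Lemma \ref{lem:loss}. Those produced by the proof are very large, so the results identify the order of the error without giving a usable numerical bound. Theorem \ref{thm:main} allows arbitrarily rare colors, but Theorem \ref{thm:shuffle} requires \eqref{eq:eps}. We have not shown that the bound $C/\sigma$ holds under shuffling for all color counts.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHLT} S. Alstrup, J. Holm, K. de Lichtenberg, and M. Thorup, \emph{Maintaining information in fully dynamic trees with top trees}, ACM Transactions on Algorithms \textbf{1} (2005), 243--264.

\bibitem{Bartlett} M. S. Bartlett, \emph{The characteristic function of a conditional statistic}, Journal of the London Mathematical Society \textbf{13} (1938), 62--67.

\bibitem{BF} H. L. Bodlaender and B. van Antwerpen-de Fluiter, \emph{Reduction algorithms for graphs of small treewidth}, Information and Computation \textbf{167} (2001), 86--119.

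\bibitem{Carter} M. Carter, M. Hendy, D. Penny, L. A. Sz\'ekely, and N. C. Wormald, \emph{On the distribution of lengths of evolutionary trees}, SIAM Journal on Discrete Mathematics \textbf{3} (1990), 38--47.

\bibitem{Englund} G. Englund, \emph{A remainder term estimate for the normal approximation in classical occupancy}, The Annals of Probability \textbf{9} (1981), 684--692.

\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, second ed., Wiley, 1971.

\bibitem{Fitch} W. M. Fitch, \emph{Toward defining the course of evolution: minimum change for a specific tree topology}, Systematic Zoology \textbf{20} (1971), 406--416.

\bibitem{Goldstein} L. Goldstein, \emph{Bounds on the constant in the mean central limit theorem}, The Annals of Probability \textbf{38} (2010), 1672--1689.

\bibitem{Hartigan} J. A. Hartigan, \emph{Minimum mutation fits to a given tree}, Biometrics \textbf{29} (1973), 53--65.

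\bibitem{HJ} J. Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Mathematica \textbf{52} (1974), 159--186.

\bibitem{JKLM} V. Jain, F. Koehler, J. Liu, and E. Mossel, \emph{Accuracy-memory tradeoffs and phase transitions in belief propagation}, arXiv:1905.10031 (2019).

\bibitem{MS91} W. P. Maddison and M. Slatkin, \emph{Null models for the number of evolutionary steps in a character on a phylogenetic tree}, Evolution \textbf{45} (1991), 1184--1197.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 1989, pp. 148--188.

\bibitem{MoonSteel} J. W. Moon and M. A. Steel, \emph{A limiting theorem for parsimoniously bicoloured trees}, Applied Mathematics Letters \textbf{6} (1993), no. 4, 5--8.

\bibitem{RSW} D. Ralaivaosaona, M. \v{S}ileikis, and S. Wagner, \emph{A central limit theorem for almost local additive tree functionals}, arXiv:1810.00467 (2018).

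\bibitem{Reimer} D. Reimer, \emph{Proof of the van den Berg--Kesten conjecture}, Combinatorics, Probability and Computing \textbf{9} (2000), 27--32.

\bibitem{Sankoff} D. Sankoff, \emph{Minimal mutation trees of sequences}, SIAM Journal on Applied Mathematics \textbf{28} (1975), 35--42.

\bibitem{SempleSteel} C. Semple and M. Steel, \emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{SM89} M. Slatkin and W. P. Maddison, \emph{A cladistic measure of gene flow inferred from the phylogenies of alleles}, Genetics \textbf{123} (1989), 603--613.

\bibitem{Steel93} M. A. Steel, \emph{Distributions on bicoloured binary trees arising from the principle of parsimony}, Discrete Applied Mathematics \textbf{41} (1993), 245--261.

\bibitem{SGW} M. Steel, L. Goldstein, and M. S. Waterman, \emph{A central limit theorem for the parsimony length of trees}, Advances in Applied Probability \textbf{28} (1996), 1051--1071.

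\end{thebibliography}

\end{document}
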